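\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Sem}[1]{[\![#1]\!]}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\id}{\mathit{id}}
\newcommand{\PL}{\vdash_{\mathit{PL}}}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\PSPACE}{\mathit{PSPACE}}

\title{A Short Proof of the PSPACE Bound\\ for Rank-1 Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
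Schr\"oder and Pattinson showed that every coalgebraic modal logic has a
shallow model property, and that its satisfiability problem is in $\PSPACE$
if it has a suitable axiomatisation by one-step rules. We give a short proof
of both statements under the original hypotheses. Starting from a point, we
repeatedly apply the signature functor and pass to a finite set of truth
assignments. Any sections of the quotient maps turn these sets into a shallow
model, whose truth lemma is a one-line calculation. The decision procedure is
a recursive membership test for the same sets. The proof needs no tableaux, no
derivability relation, and no operations on existing models. It also lowers
the bound on the size of the shallow model from $3^n$ to $2^n$, where $n$ is
the number of subformulas.
\end{abstract}

\section{Introduction}

Many modal logics can be decided in polynomial space, because a formula of
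depth $d$ sees only $d$ steps into a model. \citet{Ladner77} made this precise
for the logic $K$, and \citet{Vardi89} for epistemic logics over neighbourhood
frames. \citet{SP09} proved a general theorem of this kind for logics
interpreted over the coalgebras of a set functor. Their result has two parts.
First, every satisfiable formula has an exponential-size model that is
essentially acyclic and no deeper than the formula. Second, satisfiability is
in $\PSPACE$ whenever the logic has a tractable set of one-step sound rules
that is strictly one-step complete and closed under contraction.

The original proof passes from satisfiability to consistency in a proof
system, builds a tableau from consistent pseudovaluations and their demands,
and equips the tableau with a coalgebra structure by an induction over
generated submodels. Two other routes to such bounds are known. One proves
completeness of a cut-free sequent calculus and then searches for proofs
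\citep{PS10}. The other, the shortest we know of, reduces satisfiability to
one-step satisfiability by gluing models of the successor states below a new
root \citep{SP08}; see \citet{GSW25} for a recent quantitative version.
Gluing relies on the invariance of truth under embeddings of models. To obtain
small shallow models from it, one must also cut down the successors of each
state and share them between states.

Here, we obtain the model, its size bound and the algorithm from one
construction. Let $T$ be the signature functor. We put $X_0=1$ and let
$q_k:TX_k\to X_{k+1}$ be the finite quotient that remembers only the truth
values of the subformulas of depth at most $k+1$. In any coalgebra
$(Z,\zeta)$, the maps $\tp_k:Z\to X_k$ that record truth values at states
satisfy
\[
  \tp_{k+1}=q_k\circ T\tp_k\circ\zeta .
\]
Sections of the $q_k$ make the disjoint union of the $X_k$ a coalgebra, and
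the same equation shows that each of its states has the truth values it names.
This already proves the shallow model property. Rules enter only afterwards,
to describe the image of $q_k$, and that description is a polynomial-space
recursion.

Both ingredients of the construction are old. The equation and the use we
make of it are modelled on the terminal sequence $1,T1,T^21,\dots$ as used in
the completeness proof of \citet{Pattinson03}; see also
\citet[Section~8]{KKV12}. The stages of that sequence are in general far too
large to serve in a small model or an algorithm. Truth assignments to
subformulas are the states used in type elimination \citep{Pratt79,KPS22} and
in the finite model construction of \citet{Schroder07}, which do not bound the
depth of the model. For $K$, stratifying them by depth is familiar from the
normal forms of \citet{Fine75} and the level-based procedure of \citet{PSV02}.
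Our contribution is the observation that taking the finite quotient after
\emph{each} application of $T$ keeps the terminal sequence calculation intact,
and that this suffices for the whole theorem.

Sections~\ref{sec:logic} and~\ref{sec:rules} recall the definitions of
\citet{SP09}. We prove the shallow model property in Section~\ref{sec:model},
relate the model to the rules in Section~\ref{sec:proofs}, and derive the
$\PSPACE$ bound in Section~\ref{sec:pspace}. The only outside fact we use is
$\NP\subseteq\PSPACE$.

\section{Coalgebraic Modal Logic}\label{sec:logic}

Fix a set $\Lambda$ of unary modal operators. \emph{Formulas} are given by
\[
  \phi::=\bot\mid\neg\phi\mid\phi\wedge\phi\mid L\phi\qquad(L\in\Lambda),
\]
and the \emph{depth} of a formula is the largest number of nested modal
operators in it. Atomic propositions can be treated as operators that ignore
their argument.

Fix also a functor $T$ on sets, and for each $L\in\Lambda$ a \emph{predicate
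lifting}, that is, a family of maps $\Sem{L}_X:\Pow(X)\to\Pow(TX)$ satisfying
the naturality condition
\begin{equation}\label{eq:nat}
  t\in\Sem{L}_X(f^{-1}[B])\iff Tf(t)\in\Sem{L}_Y(B)
\end{equation}
for all $f:X\to Y$, $B\subseteq Y$ and $t\in TX$. As in \citet{SP09}, $TX$ may
be a proper class, which is needed for coalition logic, and we assume
$T1\neq\emptyset$. (Otherwise all coalgebras are empty and nothing is
satisfiable.)

\begin{definition}
A \emph{coalgebra} is a set $Z$ of states with a map $\zeta:Z\to TZ$.
Satisfaction at $z\in Z$ is defined by the Boolean clauses and
\[
  z\models L\psi\iff\zeta(z)\in\Sem{L}_Z(\Sem{\psi}),
  \qquad\text{where }\Sem{\psi}=\{z'\in Z\mid z'\models\psi\}.
\]
A formula is \emph{satisfiable} if it holds at some state of some coalgebra,
and \emph{valid} if its negation is not satisfiable. A relation $\mathcal K$
on $Z$ is a \emph{supporting Kripke frame} if each $\zeta(z)$ lies in the
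image of $Tj$, where $j$ is the inclusion of
$\{z'\mid z\mathrel{\mathcal K}z'\}$ into $Z$.
\end{definition}

We write $\Prop(A)$ for the Boolean combinations of elements of a set $A$, and
$\PL$ for propositional entailment. A subset $x\subseteq A$ is read as the
truth assignment that makes exactly its members true; this defines
$x\models\theta$ for $\theta\in\Prop(A)$. For $X\subseteq\Pow(A)$, we write
$X\models\theta$ if all $x\in X$ satisfy $\theta$. A \emph{clause} over $A$ is
a finite disjunction of literals $\epsilon a$, where $a\in A$ and $\epsilon$
is $\neg$ or nothing. It is \emph{contracted} if no literal is repeated.

\section{One-Step Rules}\label{sec:rules}

Let $V=\{a_1,a_2,\dots\}$ be a set of variables. A \emph{one-step clause} is a
clause over $\{La\mid L\in\Lambda,\,a\in V\}$. A valuation
$\tau:V\to\Pow(X)$ interprets each $\alpha\in\Prop(V)$ as a subset of $X$. It
also interprets each one-step clause $\chi$ as a subset of $TX$, with $La$
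denoting $\Sem{L}_X(\tau(a))$. We write $X,\tau\models\alpha$ and
$TX,\tau\models\chi$ if these subsets are all of $X$ and all of $TX$,
respectively.

\begin{definition}
A \emph{one-step rule} $R=\alpha/\beta$ has a premise
$\alpha\in\Prop(\{a_1,\dots,a_l\})$ and a conclusion
$\beta=\bigvee_{i=1}^l\epsilon_iL_ia_i$. It \emph{matches} every clause
$\rho=\bigvee_{i=1}^l\epsilon_iL_i\psi_i$ in which the $\psi_i$ are formulas.
In this case, $R[\rho]$ denotes the instantiated premise
$\alpha[\psi_1/a_1,\dots,\psi_l/a_l]$.
\end{definition}

This format incorporates the conventions of \citet{SP09}: rules are taken up
to renaming, and each variable of a rule occurs exactly once in its
conclusion. Given a set $\Rules$ of rules, $\Rules_C$ is $\Rules$ together
with the \emph{congruence rules}
$(a_1\leftrightarrow a_2)/(\neg La_1\vee La_2)$ for $L\in\Lambda$.

\begin{definition}
Let $\sigma,\sigma'$ range over substitutions $V\to V$. The set $\Rules$ is
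\begin{enumerate}
\item \emph{one-step sound} if $X,\tau\models\alpha$ implies
  $TX,\tau\models\beta$ for every $\alpha/\beta\in\Rules$;
\item \emph{strictly one-step complete} if, whenever $TX,\tau\models\chi$ for
  a one-step clause $\chi$, there are $\alpha/\beta\in\Rules_C$ and $\sigma$
  with $X,\tau\models\alpha\sigma$ and $\beta\sigma\PL\chi$;
\item \emph{closed under contraction} if for all $\alpha/\beta\in\Rules$ and
  $\sigma$ there are $\alpha'/\beta'\in\Rules$ and $\sigma'$ such that
  $\beta'\sigma'$ is contracted, $\alpha\sigma\PL\alpha'\sigma'$ and
  $\beta'\sigma'\PL\beta\sigma$.
\end{enumerate}
\end{definition}

Properties (1) and (3) pass from $\Rules$ to $\Rules_C$, since a congruence
rule is one-step sound and its two literals have opposite signs.

\section{The Layered Model Construction}\label{sec:model}

From now on, fix a formula $\phi$ of depth $d$ with $n$ distinct subformulas.
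For $0\le k\le d$, let $A_k$ be the set of subformulas of $\phi$ that have the
form $L\psi$ and depth at most $k$. Thus $A_0=\emptyset$,
$\phi\in\Prop(A_d)$, and $\psi\in\Prop(A_k)$ whenever $L\psi\in A_{k+1}$. The
\emph{$k$-type} of a state $z$ in a coalgebra is
\[
  \tp_k(z)=\{L\psi\in A_k\mid z\models L\psi\}.
\]
A state and its $k$-type satisfy the same formulas in $\Prop(A_k)$.

\begin{definition}
The \emph{layers} $X_k\subseteq\Pow(A_k)$ and the surjections
$q_k:TX_k\to X_{k+1}$ are defined by $X_0=\{\emptyset\}$ and, for $k<d$,
\begin{align*}
  q_k(t)&=\bigl\{L\psi\in A_{k+1}\bigm|
     t\in\Sem{L}_{X_k}(\{y\in X_k\mid y\models\psi\})\bigr\},\\
  X_{k+1}&=\{q_k(t)\mid t\in TX_k\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:types}
In every coalgebra $(Z,\zeta)$, each $\tp_k$ is a map $Z\to X_k$, and for
$k<d$,
\[
  \tp_{k+1}=q_k\circ T\tp_k\circ\zeta .
\]
\end{lemma}

\begin{proof}
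Clearly $\tp_0$ maps into $X_0$. Suppose that $\tp_k$ maps into $X_k$. Let
$L\psi\in A_{k+1}$ and $B=\{y\in X_k\mid y\models\psi\}$. Then
$\Sem{\psi}=\tp_k^{-1}[B]$, so by~\eqref{eq:nat},
\[
  z\models L\psi\iff T\tp_k(\zeta(z))\in\Sem{L}_{X_k}(B)
  \iff L\psi\in q_k(T\tp_k(\zeta(z))).
\]
This is the required equation, and it shows that $\tp_{k+1}$ maps into
$X_{k+1}$.
\end{proof}

\begin{definition}
Choose $t_0\in TX_0$, and for $k<d$ choose $s_k:X_{k+1}\to TX_k$ with
$q_k\circ s_k=\id$. Let $M$ be the disjoint union of $X_0,\dots,X_d$, with
injections $\iota_k:X_k\to M$. The \emph{layered model} is the coalgebra
$(M,\xi)$ given by
\[
  \xi(\iota_0(\emptyset))=T\iota_0(t_0),\qquad
  \xi\circ\iota_{k+1}=T\iota_k\circ s_k .
\]
\end{definition}

We have applied $T$ only to sets and made only finitely many choices, so
class-valued functors need no special treatment.

\begin{lemma}[Truth lemma]\label{lem:truth}
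In the layered model, $\tp_k\circ\iota_k=\id$ for all $k\le d$.
\end{lemma}

\begin{proof}
This holds for $k=0$ because $X_0$ is a singleton. By Lemma~\ref{lem:types}
and induction,
\[
  \tp_{k+1}\circ\iota_{k+1}
  =q_k\circ T\tp_k\circ\xi\circ\iota_{k+1}
  =q_k\circ T(\tp_k\circ\iota_k)\circ s_k
  =q_k\circ s_k=\id.\qedhere
\]
\end{proof}

\begin{theorem}[Shallow model property]\label{thm:shallow}
The following are equivalent.
\begin{enumerate}
\item $\phi$ is satisfiable.
\item $x\models\phi$ for some $x\in X_d$.
\item $\phi$ holds at a state of the layered model.
\end{enumerate}
The layered model has fewer than $2^n$ states. It has a supporting Kripke
frame that is a dag of depth at most $d$, apart from a loop at one state that
has no other successor.
\end{theorem}

\begin{proof}
\emph{(1)$\implies$(2):} If $z\models\phi$, take $x=\tp_d(z)$, which is in
$X_d$ by Lemma~\ref{lem:types}.

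\emph{(2)$\implies$(3):} The state $\iota_d(x)$ has $d$-type $x$ by
Lemma~\ref{lem:truth}.

\emph{(3)$\implies$(1):} Immediate.

For the frame, draw an edge from each state in layer $k+1$ to each state in
layer $k$, and a loop at the single state of layer $0$. This supports $\xi$ by
the definition of $\xi$. For the size, note that $\phi$ has a subformula
$L\psi$ of each depth $1,\dots,d$, and also the subformula $\bot\notin A_d$.
Hence $|A_0|<\dots<|A_d|<n$, and $|M|\le\sum_{k=0}^d2^{|A_k|}<2^n$.
\end{proof}

\begin{example}\label{expl:K}
For the logic $K$, we have $T=\Pow$ and $\Sem{\Box}_X(B)=\Pow(B)$. Take
$\phi=\Box\Box\bot\wedge\neg\Box\bot$. Then $X_1$ consists of $u=\{\Box\bot\}$
and $v=\emptyset$. The map $q_1$ sends the empty set of successors to
$\{\Box\bot,\Box\Box\bot\}$, the set $\{u\}$ to $\{\Box\Box\bot\}$, and both
$\{v\}$ and $\{u,v\}$ to $\emptyset$. The second of these three values
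satisfies $\phi$. The remaining subset $\{\Box\bot\}$ of $A_2$ is not in
$X_2$.
\end{example}

\section{Shallow Proofs}\label{sec:proofs}

We now show that a truth assignment is missing from a layer exactly when a
single rule application excludes it. In Example~\ref{expl:K}, the missing
assignment falsifies $\neg\Box\bot\vee\Box\Box\bot$, which follows from
$\bot\to\Box\bot$ by the monotonicity rule. For $x\subseteq A_k$, put
\[
  \chi_x=\bigvee_{\theta\in x}\neg\theta\;\vee
         \bigvee_{\theta\in A_k\setminus x}\theta .
\]
This clause is falsified by $x$ and by no other subset of $A_k$.

\begin{lemma}\label{lem:rules}
Let $\Rules$ be one-step sound and strictly one-step complete, let $k<d$, and
let $x\subseteq A_{k+1}$. Then $x\notin X_{k+1}$ iff there are a clause $\rho$
over $A_{k+1}$ and a rule $R\in\Rules_C$ matching $\rho$ such that
\[
  x\not\models\rho\qquad\text{and}\qquad X_k\models R[\rho].
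\]
If $\Rules$ is closed under contraction, then $\rho$ can be taken to be
contracted.
\end{lemma}

\begin{proof}
Choose distinct variables $b_\psi\in V$ for the arguments $\psi$ of the
formulas $L\psi\in A_{k+1}$, and a valuation $\tau$ with
$\tau(b_\psi)=\{y\in X_k\mid y\models\psi\}$. For a clause $\rho$ over
$A_{k+1}$, let $\rho^\circ$ be the one-step clause obtained by writing
$Lb_\psi$ for $L\psi$ in each literal. By the definition of $q_k$, an element
$t\in TX_k$ satisfies $\rho^\circ$ under $\tau$ iff $q_k(t)\models\rho$. Hence
\begin{equation}\label{eq:step}
  TX_k,\tau\models\rho^\circ\iff X_{k+1}\models\rho .
\end{equation}
A rule $R=\alpha/\beta$ matches $\rho$ iff $\beta\sigma=\rho^\circ$ for some
$\sigma$, and in that case $X_k,\tau\models\alpha\sigma$ says that
$X_k\models R[\rho]$.

\emph{`If':} One-step soundness, applied to the valuation $\tau\circ\sigma$,
gives $TX_k,\tau\models\rho^\circ$. So $X_{k+1}\models\rho$ by~\eqref{eq:step},
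and $x\notin X_{k+1}$.

\emph{`Only if':} We have $X_{k+1}\models\chi_x$. By~\eqref{eq:step} and strict
one-step completeness, there are $R=\alpha/\beta\in\Rules_C$ and $\sigma$ with
$X_k,\tau\models\alpha\sigma$ and $\beta\sigma\PL\chi_x^\circ$. If $\Rules$ is
closed under contraction, we can keep both properties and have $\beta\sigma$
contracted. Every literal of $\beta\sigma$ occurs in $\chi_x^\circ$, since
otherwise we could make that literal true and all literals of $\chi_x^\circ$
false. Thus $\beta\sigma=\rho^\circ$ for a clause $\rho$ made of literals of
$\chi_x$, and $\rho$ and $R$ are as required.
\end{proof}

The lemma also yields completeness with the weak subformula property, although
we shall not need this for the complexity bound. A \emph{proof} derives a
formula by propositional entailment and by steps from $R[\rho]$ to $\rho$,
where $R\in\Rules_C$ matches $\rho$.

\begin{corollary}\label{cor:proofs}
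Let $\Rules$ be one-step sound and strictly one-step complete. If $\phi$ is
valid, then it has a proof consisting of Boolean combinations of subformulas
of $\phi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:truth}, $X_d\models\phi$. We show by induction on $k$ that
every $\theta\in\Prop(A_k)$ with $X_k\models\theta$ has a proof within
$\Prop(A_k)$. Such a $\theta$ follows propositionally from the clauses
$\chi_x$ with $x\in\Pow(A_k)\setminus X_k$. For $k=0$, there are no such $x$.
For $k>0$, Lemma~\ref{lem:rules} provides $\rho$ and $R$ with $\rho\PL\chi_x$
and $X_{k-1}\models R[\rho]$. The induction hypothesis gives a proof of
$R[\rho]$, hence of $\rho$ and of $\chi_x$.
\end{proof}

\section{A Deterministic PSPACE Algorithm}\label{sec:pspace}

It remains to read Lemma~\ref{lem:rules} as a program. We use the
computational setting of \citet{SP09}. Modal operators are coded by strings
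that can be recognised in $\NP$, and the size $|\psi|$ of a formula includes
the lengths of these strings. Rules are also given by codes, since their
premises may be exponentially long. A premise is accessed through its
conjunctive normal form (CNF), a set of contracted clauses over the variables
of the rule.

\begin{definition}\label{def:tractable}
The set $\Rules$ is \emph{$\PSPACE$-tractable} if the following hold.
\begin{enumerate}
\item There is a polynomial $p$ such that, whenever a rule in $\Rules$ matches
  a contracted clause $\rho$, some rule in $\Rules$ with a propositionally
  equivalent premise matches $\rho$ and has a code of length at most
  $p(|\rho|)$.
\item There are $\NP$ tests for whether a string codes a rule in $\Rules$,
  whether a coded rule matches a given contracted clause, and whether a given
  clause is in the CNF of the premise of a coded rule.
\end{enumerate}
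\end{definition}

\begin{algorithm}\label{alg:member}
(Given $k\le d$ and $x\subseteq A_k$, decide whether $x\in X_k$.)
\begin{enumerate}
\item If $k=0$, accept.
\item Run through all pairs $(\rho,R)$ in which $\rho$ is a contracted clause
  over $A_k$ with $x\not\models\rho$, and $R$ matches $\rho$ and is either a
  congruence rule or a rule in $\Rules$ with a code of length at most
  $p(|\rho|)$.
\item For each pair, search for $y\subseteq A_{k-1}$ such that
  $y\not\models R[\rho]$ and, recursively, $y\in X_{k-1}$. Accept iff every
  search succeeds.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Space complexity]\label{thm:space}
Let $\Rules$ be one-step sound, strictly one-step complete, closed under
contraction, and $\PSPACE$-tractable. Then satisfiability is in $\PSPACE$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:shallow}, it suffices to run through all $x\subseteq A_d$
with $x\models\phi$ and test whether $x\in X_d$. Algorithm~\ref{alg:member}
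performs this test correctly, by induction on $k$, Lemma~\ref{lem:rules} and
Definition~\ref{def:tractable}(1).

A call stores $k$, $x$, $y$, one clause $\rho$ and one rule code. As $\rho$ is
contracted and false under $x$, it has at most $|A_k|$ literals. So
$|\rho|=O(|\phi|^2)$, and all these data have polynomial size. The rules in
Step~2 are found by applying the first two tests of
Definition~\ref{def:tractable}(2) to each string of length at most
$p(|\rho|)$. To decide whether $y\not\models R[\rho]$ for a coded rule $R$ and
$\rho=\bigvee_{i=1}^l\epsilon_iL_i\psi_i$, give each $a_i$ the truth value of
$\psi_i$ under $y$. Then run through the contracted clauses over
$a_1,\dots,a_l$ that are false under this assignment, and use the third test
to see whether one of them is in the CNF of the premise. Since
$\NP\subseteq\PSPACE$, a call needs polynomial space apart from its recursive
calls. These reuse the same space and are nested to depth at most
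$d\le|\phi|$.
\end{proof}

\begin{remark}
The proof still works if the three tests in
Definition~\ref{def:tractable}(2) are only in $\PSPACE$. The third can be
replaced by any polynomial-space procedure that evaluates a coded premise
under a truth assignment.
\end{remark}

\section{Conclusion}

We have reproved the generic theorem of \citet{SP09} from a sequence of finite
quotients $q_k:TX_k\to X_{k+1}$.
\begin{itemize}
\item Sections of the $q_k$ form a shallow model with fewer than $2^n$ states,
  for any functor and any predicate liftings (Theorem~\ref{thm:shallow}).
\item A sound and strictly complete set of one-step rules describes the images
  of the $q_k$, which gives proofs with the weak subformula property
  (Corollary~\ref{cor:proofs}).
\item If the rules are also tractable and closed under contraction, membership
  in these images can be tested in polynomial space
  (Theorem~\ref{thm:space}).
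\end{itemize}
To apply the last result to a particular logic, one still has to find a rule
set that meets its hypotheses. That task is independent of the generic
theorem, and we have not revisited it.

\end{document}
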